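\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\t{\mathfrak{t}}
\def\w{\widetilde{\omega}}
\def\Esk{E_{\mathrm{sk}}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Restriction formulas for Hamiltonian torus actions]
{Schubert-type restriction formulas for arbitrary Hamiltonian torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldin and Tolman expressed the restriction of a canonical class to a fixed point as a sum over paths. Their formula assumes that the fixed points are isolated and that each of them has a canonical class. We remove both assumptions. We prove a path formula for every Hamiltonian torus action on a compact symplectic manifold, and it agrees with theirs term by term whenever theirs applies. For isolated fixed points we also determine when canonical classes exist: this happens exactly if the index increases along the edges of a graph built from the one-skeleton. The criterion contains the known results for GKM spaces and for circle actions. A stronger condition of the same kind implies that the classes are integral. Whether or not these conditions hold, all restrictions can be computed from the moment map, the weights, and one rational number for each edge of this graph.
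\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{se:intro}

Consider a Hamiltonian action of a compact torus $T$ on a compact symplectic manifold $(M,\omega)$, with moment map $\Phi\colon M\to\t^*$. Our sign conventions are those of Goldin and Tolman \cite{GT}, and cohomology has real coefficients unless others are shown. Fix a {\bf generic} vector $\xi\in\t$, meaning that no nonzero isotropy weight at a fixed point vanishes on $\xi$. A weight $\eta$ is {\bf positive} if $\langle\eta,\xi\rangle>0$. The function $\Psi=\langle\Phi,\xi\rangle$ is Morse--Bott, and its critical set is $M^T$. Let $V$ be the set of components of $M^T$. For $F\in V$, let $2\lambda(F)$ be the index of $\Psi$ along $F$, and let $\Lambda_F^-$ be the equivariant Euler class of the negative normal bundle. At an isolated fixed point $p$ there are $\lambda(p)$ positive weights, and $\Lambda_p^-$ is their product. We write $\alpha(p)$ for the restriction of a class $\alpha$ to $p$. It lies in the polynomial ring $S=S(\t^*)$, whose field of fractions we denote by $S_0$.

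Suppose for the moment that the fixed points are isolated. Following \cite{GT}, a class $\alpha_p\in H_T^{2\lambda(p)}(M;\Q)$ is {\bf canonical} at $p$ if $\alpha_p(p)=\Lambda_p^-$ and $\alpha_p(q)=0$ for every $q\ne p$ with $\lambda(q)\le\lambda(p)$. On a flag variety these are the equivariant Schubert classes. The main theorem of \cite{GT} states that, if every fixed point has a canonical class, then
\begin{equation}\label{eq:GT}
\alpha_p(q)=\Lambda_q^-\sum_{\bf r}\ \prod_{i=1}^{k}
\frac{\Phi(r_i)-\Phi(r_{i-1})}{\Phi(q)-\Phi(r_{i-1})}\cdot
\frac{\alpha_{r_{i-1}}(r_i)}{\Lambda_{r_i}^-}.
\end{equation}
The sum is over sequences $p=r_0,\dots,r_k=q$ with $\lambda(r_i)=\lambda(r_{i-1})+1$ and $\alpha_{r_{i-1}}(r_i)\neq0$. Sabatini and Tolman \cite{ST} generalized \eqref{eq:GT} under the same hypotheses. These hypotheses can fail already for the blow-up of $\CP^2$ at a point. In this paper we remove them, and we determine when they hold.

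We use a weaker normalization of the classes. Let $R\subset S$ be the subalgebra generated by the annihilator of $\xi$. If $x\in\t^*$ satisfies $\langle x,\xi\rangle=1$, then $S=R[x]$. Write $\deg_\xi f$ for the degree of $f$ in $x$, with $\deg_\xi0=-\infty$. When $\deg_\xi f<\lambda(q)$, let $\Res(f/\Lambda_q^-)\in R$ be the coefficient of $x^{-1}$ in the expansion of $f/\Lambda_q^-$ at $x=\infty$. It is the coefficient of $x^{\lambda(q)-1}$ in $f$, divided by the positive number $\Lambda_q^-(\xi)$. Neither $\deg_\xi$ nor $\Res$ depends on the choice of $x$.

\begin{definition}\label{de:xi}
Assume that the fixed points are isolated. A class $\alpha_p\in H_T^{2\lambda(p)}(M)$ is {\bf $\xi$-canonical} at $p\in V$ if
\begin{enumerate}
\item $\alpha_p(p)=\Lambda_p^-$, and
\item $\deg_\xi\alpha_p(q)<\lambda(q)$ for every $q\neq p$.
\end{enumerate}
\end{definition}

These classes always exist, are unique, and form a basis of $H_T^*(M)$ over $S$. Every canonical class is $\xi$-canonical. The normalization is not new. McDuff and Tolman used it for circle actions \cite[Lemma 1.13]{MT}. It underlies the interpolation procedure of Guillemin and Zara \cite{GZ}, and it appears in terms of local indices in \cite{GK,Za}. Our first result is that these classes satisfy a formula of the type \eqref{eq:GT}.

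Given a directed graph on $V$, write $\Sigma_p^q$ for its set of paths ${\bf r}=(r_0,\dots,r_k)$ from $p$ to $q$, and put $|{\bf r}|=k$. Paths of length zero are allowed.

\begin{theorem}\label{th:path}
Let $T$ act on a compact symplectic manifold with moment map $\Phi$ and isolated fixed points, let $\xi$ be generic, and let $\alpha_p$ be the $\xi$-canonical classes. For $r\neq r'$ set
$$c(r,r')=\big(\Psi(r')-\Psi(r)\big)\Res\frac{\alpha_r(r')}{\Lambda_{r'}^-}\in R,$$
and let $E=\{(r,r')\mid c(r,r')\neq0\}$. Each $c(r,r')$ is a homogeneous polynomial of degree $\lambda(r)-\lambda(r')+1$. Every edge $(r,r')\in E$ satisfies $\Psi(r)<\Psi(r')$ and $\lambda(r')\le\lambda(r)+1$. For all fixed points $p$ and $q$,
\begin{equation}\label{eq:path}
\alpha_p(q)=\Lambda_q^-\sum_{{\bf r}\in\Sigma_p^q}\ \prod_{i=1}^{|{\bf r}|}
\frac{c(r_{i-1},r_i)}{\Phi(q)-\Phi(r_{i-1})},
\end{equation}
where the paths are taken in $(V,E)$.
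\end{theorem}

\begin{remark}\label{re:GT}
Suppose that all the $\alpha_p$ are canonical. Then every edge raises $\lambda$ by exactly one. If $\lambda(r')=\lambda(r)+1$, then \eqref{eq:path} for $\alpha_r(r')$ has at most one term, and it gives
$$c(r,r')=\big(\Phi(r')-\Phi(r)\big)\,\alpha_r(r')/\Lambda_{r'}^-.$$
Hence \eqref{eq:path} and \eqref{eq:GT} have the same paths and the same summands.
\end{remark}

\begin{remark}[{\bf Positivity}]
The positivity of \eqref{eq:GT} also carries over. A label $c(r,r')$ of positive degree vanishes at $\xi$, and a label of degree zero has the sign of $\alpha_r(r')(\xi)$. The denominators are positive at $\xi$. So if $\alpha_r(r')(\xi)\ge0$ whenever $\lambda(r')=\lambda(r)+1$, then every summand in \eqref{eq:path} is nonnegative at $\xi$.
\end{remark}

Now let the fixed set be arbitrary. Since $H_T^*(F)=(H^*(F)\otimes R)[x]$, both $\deg_\xi$ and $\Res$ still make sense. For each $\sigma\in H^*(F)$ there is a unique class $\alpha_F(\sigma)\in H_T^*(M)$ such that
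\begin{equation}\label{eq:def}
\alpha_F(\sigma)|_F=\sigma\Lambda_F^-\quad\text{and}\quad
\deg_\xi\alpha_F(\sigma)|_G<\lambda(G)\ \text{ for all }G\in V\smallsetminus\{F\}.
\end{equation}
By Poincar\'e duality on $F$, for $G\ne F$ there is a unique $c(F,G)\in H^*(F\times G)\otimes R$ with
\begin{equation}\label{eq:c}
\int_F\sigma\,c(F,G)=\big(\Psi(G)-\Psi(F)\big)\Res\frac{\alpha_F(\sigma)|_G}{\Lambda_G^-}
\quad\text{for all }\sigma\in H^*(F).
\end{equation}
Let $\w\in H^2_T(M)$ be the equivariant symplectic class. Thus $\w|_F=\omega_F+\Phi(F)$, where $\omega_F\in H^2(F)$.

\begin{theorem}\label{th:general}
Let $T$ act on a compact symplectic manifold with moment map $\Phi$, and let $\xi$ be generic. Let $E=\{(F,G)\mid c(F,G)\ne0\}$. The class $c(F,G)$ has cohomological degree $\dim F+2(\lambda(F)-\lambda(G)+1)$, and $\Psi$ strictly increases along every edge. For $F\neq G$ and $\sigma\in H^*(F)$,
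\begin{equation}\label{eq:general}
\alpha_F(\sigma)|_G=\Lambda_G^-\sum_{(F_0,\dots,F_k)\in\Sigma_F^G}\
\int_{F_0\times\dots\times F_{k-1}}\sigma\prod_{i=1}^k
\frac{c(F_{i-1},F_i)}{\w|_G-\w|_{F_{i-1}}}.
\end{equation}
\end{theorem}

The integrand lies in $H^*(F_0\times\dots\times F_k)\otimes S_0$. Each denominator is invertible there, being the sum of $\Phi(G)-\Phi(F_{i-1})\neq0$ and a nilpotent class.

We return to isolated fixed points and ask when canonical classes exist. Two cases were known. They always exist if $T$ is a circle \cite{MT}. On a GKM space, where the weights at each fixed point are pairwise linearly independent, they exist exactly if $\lambda$ increases along the ascending edges of the GKM graph, and they are then integral \cite{GZ,GT}.

Let $H\subset T$ be a closed subgroup of codimension one, and let $N$ be a component of $M^H$ of positive dimension. The action on $N$ factors through the circle $T/H$, so $N$ has canonical classes $\alpha_p^N$. We write $\lambda_N(p)$ and $\Lambda^-_{p,N}$ for the half-index and the Euler class computed in $N$. If $H$ is connected, we call $N$ a {\bf piece} of the one-skeleton.

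\begin{definition}
An {\bf edge of $N$} is a pair $(r,r')$ of fixed points in $N$ such that $\lambda_N(r')=\lambda_N(r)+1$ and $\alpha_r^N(r')\neq0$. The {\bf skeleton graph} $(V,\Esk)$ consists of the edges of all the pieces.

The function $\Psi$ is {\bf index increasing} if $\lambda(r)<\lambda(r')$ for all $(r,r')\in\Esk$. It is {\bf strongly index increasing} if this inequality also holds for the edges of every component of $M^H$, whenever $H$ has codimension one and its number of components is a prime power.
\end{definition}

For a GKM space each $N$ is a two-sphere, and both conditions reduce to the one in \cite{GT}. For a circle action the pieces are the components of $M$, so $\Psi$ is always index increasing.

The weights of a piece $N$ are multiples of a single weight $\eta$. Let $\rho_\eta\colon S\to R$ be the $R$-algebra homomorphism that sends $\eta$ to $0$. For a fixed point $r\in N$, let $n_r=\Lambda_r^-/\Lambda^-_{r,N}$ be the product of the positive weights normal to $N$. None of these weights is parallel to $\eta$, so for an edge $(r,r')$ of $N$ we may define
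$$\Theta(r,r')=\rho_\eta(n_r)/\rho_\eta(n_{r'}).$$
For GKM spaces this is the quantity $\Theta$ of \cite{GZ,GT}.

\begin{theorem}\label{th:exist}
Let $T$ act on a compact symplectic manifold with moment map $\Phi$ and isolated fixed points, and let $\xi$ be generic.
\begin{enumerate}
\item[(a)] Every fixed point has a canonical class if and only if $\Psi$ is index increasing.
\item[(b)] Assume that $\Psi$ is index increasing and $\lambda(q)=\lambda(p)+1$. If $(p,q)\notin\Esk$, then $\alpha_p(q)=0$. If $(p,q)$ is an edge of the piece $N$, then $\Theta(p,q)\in\Q\smallsetminus\{0\}$ and
$$\frac{\alpha_p(q)}{\Lambda_q^-}=\Theta(p,q)\,\frac{\alpha^N_p(q)}{\Lambda^-_{q,N}}.$$
\item[(c)] If $\Psi$ is strongly index increasing, then every fixed point has a canonical class in $H_T^*(M;\Z)$. The converse holds provided that no prime divides two of the weights at the same fixed point.
\end{enumerate}
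\end{theorem}

\begin{corollary}\label{co:four}
Assume in addition that no three weights at a fixed point are parallel; this holds, for example, if the action is effective and $\dim T=\frac12\dim M-1$. Then every fixed point has a canonical class if and only if $\lambda(p)<\lambda(q)$ whenever $p$ and $q$ lie in a piece $N$ and $\lambda_N(q)=\lambda_N(p)+1$.
\end{corollary}

Parts (a) and (b) come from Theorem~\ref{th:skeleton}, which computes every $\alpha_p(q)$, and hence every label $c(r,r')$, from the one-skeleton. That theorem does not require $\Psi$ to be index increasing.

\begin{example}
Let $M$ be the blow-up of $\CP^2$ at a point, with the action and the vector $\xi$ of \cite[Example 2.2]{GT}. In the notation used there, put $x=(x_1-x_2)/2$ and $y=(x_1+x_2)/2$, so that $R=\R[y]$. For some $a,b>0$, and after translating $\Phi$, the fixed point data are
$$\begin{array}{c|cccc}
&p_1&p_2&p_3&p_4\\ \hline
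\Phi&0&a(x+y)&a(x+y)+2bx&2(a+b)x\\
\Lambda^-&1&x+y&2x&2x(x-y)\\
\alpha_{p_2}&0&x+y&y&x\\
\alpha_{p_3}&0&0&2x&2x
\end{array}$$
There is no canonical class at $p_2$, because $\alpha_{p_2}(p_3)\ne0$. We have $c(p_2,p_3)=by$, $c(p_3,p_4)=a$, and $c(p_2,p_4)=(a+2b)/2$. The two paths from $p_2$ to $p_4$ contribute
$$\frac{2x(x-y)}{(a+2b)x-ay}\left(\frac{a+2b}{2}+\frac{by}{x-y}\right)=x=\alpha_{p_2}(p_4).$$
\end{example}

\begin{remark}
The $\xi$-canonical classes have real coefficients, and in general they vary with $\xi$. For toric manifolds, Pabiniak and Sabatini \cite{PS} constructed a different basis, which is integral. For general actions, no basis extending the canonical one can always be integral or always be positive: in Example~\ref{ex:blowup}, a projective threefold, the canonical classes themselves are neither. Example~\ref{ex:V5} shows that the converse in Theorem~\ref{th:exist}(c) fails without the condition on the weights. We do not give a necessary and sufficient condition for integrality in that generality.
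\end{remark}

Several earlier ideas enter the proofs. As in \cite{ST}, we obtain the path formula by iterating a Chevalley rule. We derive that rule from degree bounds, much as Maulik and Okounkov \cite{MO} do for stable envelopes. The principle that the one-skeleton determines $H_T^*(M)$ is due to Chang and Skjelbred \cite{CS}; see \cite{TW,GH,Pa} for Hamiltonian actions. The partial fraction argument in Section~\ref{se:skeleton} extends that of \cite{GZ} from simple poles to poles of any order. Our induction over finite subgroups adapts the one in \cite[Section 4]{GT}. Zoller \cite{Zo} uses a similar induction to describe integral equivariant cohomology.

\section{$\xi$-canonical classes}\label{se:classes}

In this section we construct the classes \eqref{eq:def} and compare them with canonical classes. We rely on the following consequences of equivariant Morse theory. See \cite{Ki,TW}, and \cite[Lemma 2.5 and Corollary 2.6]{GT} for integer coefficients.

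\begin{lemma}[Kirwan]\label{le:kirwan}
The restriction map $H_T^*(M)\to H_T^*(M^T)$ is injective. Moreover, for each $F\in V$:
\begin{enumerate}
\item[(a)] Given $z\in H_T^*(F)$, some class restricts to $z\Lambda_F^-$ on $F$ and to $0$ on every $G\neq F$ with $\Psi(G)\le\Psi(F)$.
\item[(b)] If $\beta|_G=0$ for all $G$ with $\Psi(G)<\Psi(F)$, then $\beta|_F$ is a multiple of $\Lambda_F^-$.
\end{enumerate}
If the fixed points are isolated, all this holds with coefficients in any subring of $\Q$.
\end{lemma}

When the fixed points are isolated, a homogeneous class as in (a) with $z=1$ is a {\bf Kirwan class}. Any choice of one Kirwan class at each fixed point is a basis over the cohomology of $BT$, with any of these coefficients.

As a polynomial in $x$, the class $\Lambda_F^-$ has degree $\lambda(F)$, and its leading coefficient is a positive real number. So it is not a zero divisor, and we can divide by it with remainder in $(H^*(F)\otimes R)[x]$.

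\begin{lemma}\label{le:rigid}
If $\beta\in H_T^*(M)$ satisfies $\deg_\xi\beta|_G<\lambda(G)$ for every $G\in V$, then $\beta=0$.
\end{lemma}

\begin{proof}
Otherwise, choose $G$ with $\beta|_G\ne0$ and $\Psi(G)$ minimal. By Lemma~\ref{le:kirwan}(b), $\beta|_G$ is a nonzero multiple of $\Lambda_G^-$. Its degree in $x$ is then at least $\lambda(G)$.
\end{proof}

\begin{prop}\label{pr:classes}
For each $F\in V$ and $\sigma\in H^*(F)\otimes R$, exactly one class $\alpha_F(\sigma)$ satisfies \eqref{eq:def}. It vanishes on every $G\neq F$ with $\Psi(G)\le\Psi(F)$. The map $\alpha_F$ is $R$-linear and raises degrees by $2\lambda(F)$. As $F$ runs over $V$ and $\sigma$ over a basis of $H^*(F)$, the classes $\alpha_F(\sigma)$ form an $S$-basis of $H_T^*(M)$.
\end{prop}

\begin{proof}
Begin with a class $\gamma$ given by Lemma~\ref{le:kirwan}(a) for $z=\sigma$. Visit the components $G$ with $\Psi(G)>\Psi(F)$ in order of nondecreasing $\Psi$. At $G$, write $\gamma|_G=z\Lambda_G^-+f$ with $\deg_\xi f<\lambda(G)$, and subtract from $\gamma$ the class that Lemma~\ref{le:kirwan}(a) provides for $G$ and $z$. This does not change $\gamma$ on any other component at or below the level of $G$. The final class satisfies \eqref{eq:def} and has the stated vanishing. Lemma~\ref{le:rigid} gives uniqueness, and uniqueness gives linearity and homogeneity.

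By Lemma~\ref{le:kirwan}(b), we can make any class vanish on $M^T$, one level at a time, by subtracting $S$-linear combinations of the $\alpha_F(\sigma)$. So these classes generate. A nontrivial combination of them is nonzero on a lowest component $F$ that occurs in it, so they are independent.
\end{proof}

\begin{lemma}\label{le:compare}
Assume that the fixed points are isolated. There is a canonical class at $p$ if and only if the $\xi$-canonical class $\alpha_p$ vanishes at every $q\ne p$ with $\lambda(q)\le\lambda(p)$. In that case the two classes are equal.
\end{lemma}

\begin{proof}
Let $\alpha$ be a real class of degree $2\lambda(p)$ that satisfies the equations defining a canonical class. If $q\neq p$ and $\alpha(q)\ne0$, then $\deg_\xi\alpha(q)\le\lambda(p)<\lambda(q)$. Hence $\alpha=\alpha_p$. The equations are linear with rational coefficients, so they have a rational solution if they have a real one.
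\end{proof}

If $T$ is a circle, then $\alpha_p(q)$ is a real multiple of $x^{\lambda(p)}$, so the condition in Lemma~\ref{le:compare} holds. This is the result of \cite{MT} that provides the classes $\alpha_p^N$.

\section{Proof of Theorems~\ref{th:path} and~\ref{th:general}}\label{se:proof}

Both theorems follow from a Chevalley rule. Its coefficients lie in $R$, which is why multiplying by them preserves the degree bounds.

\begin{prop}\label{pr:chevalley}
For every $F\in V$ and $\sigma\in H^*(F)$,
\begin{equation}\label{eq:chevalley}
\big(\w-\Phi(F)\big)\alpha_F(\sigma)-\alpha_F(\omega_F\sigma)
=\sum_{F'\neq F}\alpha_{F'}\Big(\int_F\sigma\,c(F,F')\Big).
\end{equation}
\end{prop}

\begin{proof}
We check that the difference of the two sides satisfies the hypothesis of Lemma~\ref{le:rigid}. On $F$, the left side restricts to $\omega_F\sigma\Lambda_F^--\omega_F\sigma\Lambda_F^-=0$, and each term on the right has degree less than $\lambda(F)$ in $x$.

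Now take $G\neq F$. Restrict both sides to $G$, divide by $\Lambda_G^-$, and expand at $x=\infty$. By \eqref{eq:def}, the second term on the left and the terms with $F'\ne G$ on the right become $O(x^{-1})$. The term with $F'=G$ becomes $\int_F\sigma\,c(F,G)$. The first term on the left becomes
$$\Big(\big(\Psi(G)-\Psi(F)\big)x+O(1)\Big)
\Big(x^{-1}\Res\frac{\alpha_F(\sigma)|_G}{\Lambda_G^-}+O(x^{-2})\Big),$$
which equals $\int_F\sigma\,c(F,G)+O(x^{-1})$ by \eqref{eq:c}. So on $G$ the difference of the two sides has degree less than $\lambda(G)$ in $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
The right side of \eqref{eq:c} has degree $\deg\sigma+2(\lambda(F)-\lambda(G)+1)$, which gives the degree of $c(F,G)$. For $F\neq G$, define $A(F,G)\in H^*(F\times G)\otimes S_0$ by
$$\int_F\sigma\,A(F,G)=\frac{\alpha_F(\sigma)|_G}{\Lambda_G^-}\quad\text{for all }\sigma\in H^*(F).$$
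By Proposition~\ref{pr:classes}, both $A(F,G)$ and $c(F,G)$ vanish unless $\Psi(F)<\Psi(G)$. In particular $\Psi$ increases along edges, and both sides of \eqref{eq:general} are zero if $\Psi(F)\geq\Psi(G)$.

The classes $A(F,G)$ and $c(F,G)$ have even degree, and all fixed components have even dimension, so no signs arise below. Restrict \eqref{eq:chevalley} to $G\ne F$ and divide by $\Lambda_G^-$. Since $\sigma$ is arbitrary, we obtain
$$(\w|_G-\w|_F)\,A(F,G)=c(F,G)+\sum_{F'}\int_{F'}c(F,F')\,A(F',G),$$
where $F'$ runs over the components with $\Psi(F)<\Psi(F')<\Psi(G)$. If $\Psi(F)<\Psi(G)$, we may divide by $\w|_G-\w|_F$. A path from $F$ to $G$ is either a single edge, or an edge $(F,F')$ followed by a path from $F'$ to $G$. So downward induction on $\Psi(F)$ gives
$$A(F,G)=\sum_{(F_0,\dots,F_k)\in\Sigma_F^G}\ \int_{F_1\times\dots\times F_{k-1}}\
\prod_{i=1}^k\frac{c(F_{i-1},F_i)}{\w|_G-\w|_{F_{i-1}}}.$$
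Multiplying by $\sigma$ and integrating over $F$ proves \eqref{eq:general}.
\end{proof}

Theorem~\ref{th:path} is the case in which every component is a point and $\sigma=1$. For $p=q$, only the path of length zero contributes to \eqref{eq:path}.

\emph{For the rest of the paper the fixed points are isolated.}

\begin{remark}
The proof of Proposition~\ref{pr:chevalley} applies to any $v\in H_T^2(M)$ in place of $\w$, and gives
$$\big(v-v(p)\big)\alpha_p=\sum_{(p,r)\in E}\langle v(r)-v(p),\xi\rangle\,
\Res\Big(\frac{\alpha_p(r)}{\Lambda_r^-}\Big)\,\alpha_r.$$
One may use a different class $v$ at each step of the induction, as long as the denominators do not vanish. In this way the main formula of \cite{ST} also extends to manifolds without canonical classes.
\end{remark}

We will need to expand an arbitrary class in the basis $\{\alpha_p\}$. Set
\begin{equation}\label{eq:B}
A(p,q)=\frac{\alpha_p(q)}{\Lambda_q^-},\qquad
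B(p,q)=\sum_{{\bf r}\in\Sigma_p^q}\ \prod_{i=1}^{|{\bf r}|}\frac{c(r_{i-1},r_i)}{\Phi(p)-\Phi(r_i)}.
\end{equation}

\begin{lemma}\label{le:inverse}
For $\beta\in H_T^*(M)$, the coefficient of $\alpha_q$ in $\beta$ is
$$\sum_{r\in V}\frac{\beta(r)}{\Lambda_r^-}\,B(r,q).$$
In particular, this sum lies in $S$. If $\beta$ vanishes at every $r\neq q$ from which there is a path to $q$ in $(V,E)$, then $\Lambda_q^-$ divides $\beta(q)$ in $S$.
\end{lemma}

\begin{proof}
If $\beta=\sum_q z_q\alpha_q$, then $\beta(r)/\Lambda_r^-=\sum_qz_qA(q,r)$. So it suffices to show that the matrices $A$ and $B$ are inverse to each other. Let $D$ be the diagonal matrix with entries $\Phi(p)$, and let $C$ have entries $c(p,q)$ off the diagonal and $0$ on it. Then \eqref{eq:chevalley} says that $AD=(D+C)A$. If $\Psi(q)\le\Psi(p)$, the $(p,q)$ entry of $A$ is $\delta_{pq}$. Hence $A$ is invertible, and $A^{-1}$ has the same property. From $DA^{-1}=A^{-1}(D+C)$ we get
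$$\big(\Phi(p)-\Phi(q)\big)A^{-1}(p,q)=\sum_{(s,q)\in E}A^{-1}(p,s)\,c(s,q).$$
Induction on $\Psi(q)$ now shows that $A^{-1}(p,q)=B(p,q)$.
\end{proof}

\begin{corollary}
The coefficient of $\alpha_q$ in the product $\alpha_s\alpha_p$ is
$$\sum_{{\bf r}\in\Sigma_p^q}\Bigg(\prod_{i=1}^{|{\bf r}|}c(r_{i-1},r_i)\Bigg)
\sum_{j=0}^{|{\bf r}|}\frac{\alpha_s(r_j)}{\prod_{0\le i\le|{\bf r}|,\ i\neq j}\big(\Phi(r_j)-\Phi(r_i)\big)}.$$
\end{corollary}

\begin{proof}
By Lemma~\ref{le:inverse}, the coefficient is $\sum_r\alpha_s(r)A(p,r)B(r,q)$. Insert \eqref{eq:path} and \eqref{eq:B}, and join the two paths at $r=r_j$.
\end{proof}

\section{The one-skeleton}\label{se:skeleton}

This section proves Theorem~\ref{th:exist}. We state three results, deduce the theorem from them, and then prove them in turn.

Let $N$ be a piece whose weights are parallel to $\eta$. Section~\ref{se:proof} applies to the $T$-manifold $N$. By Remark~\ref{re:GT}, its graph consists of the edges of $N$, with labels $(\Phi(r')-\Phi(r))\,\alpha^N_r(r')/\Lambda^-_{r',N}$. Let $B^N$ be the matrix $B$ of \eqref{eq:B} for $N$.

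Call a pair $(r,r')$ of distinct fixed points a {\bf link} if some path from $r$ to $r'$ consists of edges of a single piece $N$. Then $\Psi(r)<\Psi(r')$. The piece is determined by the link, because $\Phi(r')-\Phi(r)$ is a nonzero multiple of $\eta$.

Regard $f\in S_0$ as a rational function of $x$ over the field of fractions of $R$. Let $P_\eta f$ be its principal part at the zero of $\eta$, that is, the sum of the negative powers in its Laurent expansion in $\eta$. To a link $(r,r')$ in $N$ we attach the operator
$$L_{r,r'}(f)=-P_\eta\Big(f\,\frac{n_r}{n_{r'}}\,B^N(r,r')\Big).$$

\begin{theorem}\label{th:skeleton}
For all fixed points $p$ and $q$, the $\xi$-canonical class $\alpha_p$ satisfies
$$\alpha_p(q)=\Lambda_q^-\sum L_{r_{k-1},r_k}\circ\dots\circ L_{r_0,r_1}(1).$$
The sum is over all sequences $p=r_0,\dots,r_k=q$ in which each pair $(r_{i-1},r_i)$ is a link.
\end{theorem}

Besides $\xi$, the moment map and the weights, the right side involves only one rational number for each edge of the skeleton graph, namely $\eta\,\alpha_r^N(r')/\Lambda^-_{r',N}$. For a GKM space we have $B^N(r,r')=-1/\eta$, all the poles are simple, and we recover the sum over ascending paths of \cite{GZ}.

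\begin{prop}\label{pr:order}
There is a path from $p$ to $q$ in $(V,E)$ if and only if there is one in $(V,\Esk)$.
\end{prop}

So the two graphs define the same partial order on $V$. For a flag variety it is the Bruhat order.

\begin{prop}\label{pr:integral}
If $\Psi$ is strongly index increasing, then each fixed point $p$ has an integral Kirwan class that vanishes at every $q\neq p$ with $\lambda(q)\le\lambda(p)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
(a) If all canonical classes exist, then $\lambda$ increases along $E$ by Remark~\ref{re:GT}. By Proposition~\ref{pr:order} it increases along $\Esk$. Conversely, let $\Psi$ be index increasing. Then $\lambda$ increases along links, so Theorem~\ref{th:skeleton} gives $\alpha_p(q)=0$ whenever $q\neq p$ and $\lambda(q)\le\lambda(p)$. Now apply Lemma~\ref{le:compare}.

(b) Each edge in $\Esk$ raises $\lambda$, so a path in $\Esk$ from $p$ to $q$ must be a single edge. If $(p,q)\notin\Esk$, the sum in Theorem~\ref{th:skeleton} is empty. If $(p,q)$ is an edge of $N$, it has one term. Write $\alpha_p^N(q)/\Lambda^-_{q,N}=\kappa/\eta$, where $\kappa\in\Q\smallsetminus\{0\}$. Then $B^N(p,q)=-\kappa/\eta$, and so
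$$A(p,q)=P_\eta\Big(\frac{n_p}{n_q}\cdot\frac{\kappa}{\eta}\Big)=\Theta(p,q)\,\frac\kappa\eta\neq0.$$
By Remark~\ref{re:GT}, $A(p,q)$ is a real multiple of $1/(\Phi(q)-\Phi(p))$, and hence of $1/\eta$. Thus $\Theta(p,q)$ is a constant. It is rational because $\alpha_p$ is a rational class.

(c) The first claim is Proposition~\ref{pr:integral}. For the converse, assume that integral canonical classes exist and that no prime divides two weights at the same point. By (a), $\Psi$ is index increasing. Let $H$ have codimension one and $k^j$ components, with $k$ prime and $j\ge1$. Let $(p,q)$ be an edge of a component $N$ of $M^H$. Every character that is trivial on $H$ is divisible by $k$. Hence $N$ has dimension two, with weights $-\eta$ at $p$ and $\eta$ at $q$, where $\eta$ is positive and divisible by $k$. No positive weight at $p$ is then divisible by $k$, so $\Lambda_p^-\not\equiv0\pmod k$. Lemma~\ref{le:kirwan}(b) for $N$ shows that $\alpha_p(q)-\Lambda_p^-$ is an integral multiple of $\eta$. Therefore $\alpha_p(q)\neq0$, and so $\lambda(p)<\lambda(q)$.
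\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:four}]
Each piece $N$ has dimension two or four. It suffices to show that every pair in $N$ with $\lambda_N(q)=\lambda_N(p)+1$ is an edge. If $p$ is the minimum of $N$, then $\alpha_p^N=1$. Otherwise $\dim N=4$ and $q$ is the maximum, so $\alpha_p^N$ vanishes at all fixed points except $p$ and $q$. Since $\int_N\alpha_p^N=0$, the localization formula \cite{AB} forces $\alpha_p^N(q)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:skeleton}]
The claim holds if $\Psi(q)\le\Psi(p)$, by Proposition~\ref{pr:classes}. Let $q\neq p$, and let $N$ be a piece through $q$ with weights parallel to $\eta$. Apply Lemma~\ref{le:inverse} to $N$ and the class $\alpha_p|_N$, and divide by $n_q$. This gives
$$A(p,q)+\sum_{r}A(p,r)\,\frac{n_r}{n_q}\,B^N(r,q)\ \in\ \frac1{n_q}\,S,$$
where the sum is over the links $(r,q)$ in $N$. Since $\eta$ does not divide $n_q$, the operator $P_\eta$ kills this expression. Hence
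$$P_\eta A(p,q)=\sum_r L_{r,q}\big(A(p,r)\big).$$

By Definition~\ref{de:xi}, the rational function $A(p,q)$ vanishes at $x=\infty$, so it is the sum of its principal parts. Its poles lie at zeros of weights at $q$. Two weights have the same zero exactly if they are parallel, and the lines spanned by the weights at $q$ correspond bijectively to the pieces through $q$. Summing over these pieces gives
$$A(p,q)=\sum_{\text{links }(r,q)}L_{r,q}\big(A(p,r)\big).$$
The theorem follows by induction on $\Psi(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:order}]
If $(p,q)\in E$, then $\alpha_p(q)\neq0$, and Theorem~\ref{th:skeleton} yields a path in $\Esk$.

For the converse, let $N\subset M^H$ be a piece through $p$, with $H$ connected and with weights parallel to $\eta$. We show that every $q\in N$ with $\alpha_p^N(q)\neq0$ can be reached from $p$ in $(V,E)$. By the localization theorem \cite{AB}, the map $H_T^*(M)\to H_T^*(M^H)$ becomes an isomorphism once the polynomials not divisible by $\eta$ are inverted. So there are such a polynomial $u$ and a class $\beta\in H_T^*(M)$ that restricts to $u\,\alpha_p^N$ on $N$ and to $0$ on the rest of $M^H$.

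Suppose that $\beta(q)\ne0$ at some fixed point $q$ that cannot be reached from $p$, and choose one with $\Psi(q)$ minimal. If there is a path to $q$ from $r\neq q$, then $\Psi(r)<\Psi(q)$ and $r$ cannot be reached from $p$, so $\beta(r)=0$. By Lemma~\ref{le:inverse}, $\Lambda_q^-$ divides $\beta(q)$. In particular, $\eta^{\lambda_N(q)}$ divides $\beta(q)$. But $\beta(q)$ is a nonzero constant times $u\,\eta^{\lambda_N(p)}$. Hence $\lambda_N(q)\le\lambda_N(p)$. This is impossible, since $q\ne p$ and $\alpha_p^N$ is canonical.
\end{proof}

It remains to prove Proposition~\ref{pr:integral}. We first restate it as a divisibility property, following the pattern of \cite[Section 4]{GT}.

\begin{lemma}\label{le:triangular}
Consider a Hamiltonian torus action with isolated fixed points on a compact manifold $Y$, not necessarily connected. Take coefficients in a subring of $\Q$. Let $\prec$ be a strict partial order on the fixed set such that $p\prec q$ implies $\Psi(p)<\Psi(q)$. The following are equivalent.
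\begin{enumerate}
\item[(i)] For each $q$, if a class $\beta$ vanishes at all $r\prec q$, then $\beta(q)$ is a multiple of $\Lambda^-_{q,Y}$ over the given coefficients.
\item[(ii)] Each $p$ has a Kirwan class $\gamma_p$ that vanishes outside $\{p\}\cup\{q\mid p\prec q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and let $\gamma$ be a Kirwan class at $p$. List the points $q$ with $\Psi(q)>\Psi(p)$ and $p\not\prec q$ in order of nondecreasing $\Psi$. Suppose that $\gamma$ vanishes at the points listed before $q$. If $r\prec q$, then $r\neq p$, $p\not\prec r$ and $\Psi(r)<\Psi(q)$, so $\gamma(r)=0$. Hence $\gamma(q)=z\Lambda^-_{q,Y}$ for some $z$. Subtracting $z$ times a Kirwan class at $q$ makes $\gamma$ vanish at $q$, and changes no other value at or below that level. Continuing through the list proves (ii).

Assume (ii). Let $\beta=\sum z_p\gamma_p$ vanish at all $r\prec q$. If $z_p\neq0$ for some $p\prec q$, then a $\prec$-minimal such $p$ has $\beta(p)=z_p\Lambda^-_{p,Y}\neq0$, a contradiction. Therefore $\beta(q)=z_q\Lambda^-_{q,Y}$.
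\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:integral}]
Write $p\prec q$ if both $\Psi(p)<\Psi(q)$ and $\lambda(p)<\lambda(q)$. We use this same order, defined by the index in $M$, on every invariant submanifold. It suffices to prove condition (i) of Lemma~\ref{le:triangular} for $M$ over $\Z$. For this it is enough to prove (i) over the localization $\Z_{(k)}$ for each prime $k$.

Let $\ell^*\subset\t^*$ be the weight lattice. For $j\ge0$, set
$$T_j=\{t\in T\mid t^{k^j}=1\}\quad\text{and}\quad M_j=M^{T_j}.$$
The torus $T/T_j$ has weight lattice $k^j\ell^*$, and it acts on $M_j$ with fixed set $V$. Let $R_j=H^*(B(T/T_j);\Z_{(k)})$. This is the subring of $S$ generated over $\Z_{(k)}$ by $k^j\ell^*$. Let $\Lambda_{q,j}\in R_j$ be the product of the positive weights at $q$ that lie in $k^j\ell^*$; it is the Euler class at $q$ for $M_j$.

We prove by downward induction on $j$ that (i) holds over $\Z_{(k)}$ for the action of $T/T_j$ on $M_j$. The case $j=0$ is what we want. For large $j$ there is nothing to prove, because every $\Lambda_{q,j}$ equals $1$. Assume the claim for $j+1$, and let $\beta\in H^*_{T/T_j}(M_j;\Z_{(k)})$ vanish at all $r\prec q$. Put $g=\beta(q)/\Lambda_{q,j}$. We must show that $g\in R_j$.

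First we show that $g$ is a polynomial. Consider a line spanned by a weight of $M_j$ at $q$, and let $K\subset T$ be the codimension one subtorus whose Lie algebra annihilates it. Let $N$ be the component of $M^{KT_j}$ through $q$. The weights of $N$ at $q$ are the weights of $M_j$ on this line. The group $KT_j$ has $k^j$ components, so by hypothesis $r\prec r'$ for each edge $(r,r')$ of $N$. Apply Lemma~\ref{le:inverse} to $N$ and the image of $\beta$ in $H_T^*(N)$. It shows that $\Lambda^-_{q,N}$ divides $\beta(q)$ in $S$. As the line varies, the polynomials $\Lambda^-_{q,N}$ are pairwise coprime in $S$, and their product is $\Lambda_{q,j}$. So $g$ is a polynomial. Its coefficients are rational, and hence $g\in R_j[1/k]$.

Next we remove the denominator. By the inductive hypothesis, $M_{j+1}$ has Kirwan classes as in (ii) for the action of $T/T_{j+1}$. Pulling them back along $T/T_j\to T/T_{j+1}$ gives such classes for the action of $T/T_j$ on $M_{j+1}$. So (i) holds for that action. Applying it to $\beta|_{M_{j+1}}$ gives $\beta(q)\in\Lambda_{q,j+1}R_j$. In other words,
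$$gu\in R_j,\quad\text{where }u=\Lambda_{q,j}/\Lambda_{q,j+1}.$$
Now $u$ is a product of weights in $k^j\ell^*\smallsetminus k^{j+1}\ell^*$, so its image in the integral domain $R_j/kR_j$ is nonzero. Let $m\ge0$ be minimal with $k^mg\in R_j$. If $m>0$, then $k^mg$ and $u$ are nonzero modulo $k$ while their product is zero modulo $k$, which is impossible. Thus $g\in R_j$.
\end{proof}

\section{Examples}\label{se:examples}

The first example applies Theorem~\ref{th:exist} to a two-torus action that is not GKM. The second shows the limits of the converse in part (c).

\begin{example}\label{ex:blowup}
Let $x,y$ be a basis of the weight lattice of a two-torus, and take $\langle x,\xi\rangle=1$ and $\langle y,\xi\rangle=2$. Let the torus act linearly on $\CP^3$ so that the coordinate points $p_0,p_1,p_2,p_3$ have moment images $-y,-x,0,x$. Let $M$ be the blow-up at $p_2$, and let $q_i$ be the point of the exceptional divisor in the direction of $p_i$. The weights are as follows.
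$$\begin{array}{c|l|c}
&\text{weights}&\lambda\\ \hline
p_0&x-y,\ -y,\ -x-y&0\\
p_1&y-x,\ -x,\ -2x&1\\
q_0&y,\ x-y,\ -x-y&1\\
q_1&x,\ y-x,\ -2x&2\\
q_3&2x,\ x+y,\ -x&2\\
p_3&x,\ 2x,\ x+y&3
\end{array}$$
Five pieces are spheres. They give the edges
$$(p_0,p_1),\quad(p_0,q_0),\quad(p_0,p_3),\quad(q_0,q_1),\quad(q_0,q_3).$$
The remaining piece is the proper transform of the plane through $p_1,p_2,p_3$. As in the proof of Corollary~\ref{co:four}, its edges are
$$(p_1,q_1),\quad(p_1,q_3),\quad(q_1,p_3),\quad(q_3,p_3).$$
So $\Psi$ is index increasing, and all canonical classes exist.

On the edge $(q_0,q_3)$ we have $\eta=x+y$ and $\Theta(q_0,q_3)=\rho_\eta(y)/\rho_\eta(2x)=-\frac12$. Theorem~\ref{th:exist}(b) gives $\alpha_{q_0}(q_3)=-x$. Thus a canonical class on a projective manifold can have a negative restriction, and $\Theta$ need not be an integer outside the GKM case.

Finally, the line through $q_1$ and $q_3$ in the exceptional divisor is a component of the fixed set of the kernel of $2x$. Since $\lambda(q_1)=\lambda(q_3)$, the function $\Psi$ is not strongly index increasing. No prime divides two weights at the same point, so by Theorem~\ref{th:exist}(c) the canonical classes are not all integral.
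\end{example}

\begin{example}\label{ex:V5}
The Fano threefold $N=V_5$ has a Hamiltonian circle action with four fixed points $r_0,\dots,r_3$, listed in increasing order of $\Psi$, and with weights
$$\{-1,-2,-3\},\quad\{1,-1,-4\},\quad\{1,4,-1\},\quad\{1,2,3\};$$
see \cite{To,Mc}. Let $x$ be the positive generator of the weight lattice. Since $\lambda_N(r_i)=i$, the integral Kirwan classes $\gamma_0,\dots,\gamma_3$ are canonical. Comparing values at $r_0$ and $r_1$ shows that $2\gamma_1=c_1+6x$, where $c_1$ is the equivariant first Chern class. So $\gamma_1$ has restrictions $(0,1,5,6)x$.

Now let the circle act through its fifth power. Then $\gamma_1$ has restrictions $(0,5,25,30)x$, and $\gamma_2(r_2)=100x^2$. Let $\mathcal L$ be the equivariant line bundle with Chern class $13x-\gamma_1$. Its weights are $(13,8,-12,-17)x$. Let $M=\mathbb P(\mathcal L\oplus\C)$, with an invariant symplectic form for which the fibers are small. Identify $N$ with the section whose normal bundle is $\mathcal L$, and let $r_0',\dots,r_3'$ be the fixed points in the section at infinity. Let $\delta$ and $\delta'$ be the integral classes dual to these two sections, respectively. Since $(\delta\gamma_1)(r_2)=-300x^2$, the following integral classes are canonical.
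$$\begin{array}{c|cccccccc}
&r_0&r_1&r_2&r_3&r_0'&r_1'&r_2'&r_3'\\ \hline
\lambda&1&2&2&3&0&1&3&4\\
\alpha&\delta&\delta\gamma_1+3\gamma_2&\gamma_2&\gamma_3&1&\gamma_1&\delta'\gamma_2&\delta'\gamma_3
\end{array}$$
However, $N$ is a component of the fixed set of $\Z/5$, and $(r_1,r_2)$ is an edge of $N$ with $\lambda(r_1)=\lambda(r_2)$. So integral canonical classes can exist when $\Psi$ is not strongly index increasing.
\end{example}

\begin{thebibliography}{MMM}
\bibitem[AB]{AB} M. Atiyah and R. Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984), 1--28.
\bibitem[CS]{CS} T. Chang and T. Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974), 307--321.
\bibitem[GH]{GH} R. Goldin and T. Holm, \emph{The equivariant cohomology of Hamiltonian $G$-spaces from residual $S^1$ actions}, arXiv:math/0107131.
\bibitem[GT]{GT} R. Goldin and S. Tolman, \emph{Towards generalizing Schubert calculus in the symplectic category}, J. Symplectic Geom. 7 (2009), 449--473.
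\bibitem[GK]{GK} V. Guillemin and M. Kogan, \emph{Morse theory on Hamiltonian $G$-spaces and equivariant K-theory}, arXiv:math/0309312.
\bibitem[GZ]{GZ} V. Guillemin and C. Zara, \emph{Combinatorial formulas for products of Thom classes}, arXiv:math/0007166.
\bibitem[Ki]{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem[MO]{MO} D. Maulik and A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem[Mc]{Mc} D. McDuff, \emph{Some 6-dimensional Hamiltonian $S^1$-manifolds}, J. Topol. 2 (2009), 589--623.
\bibitem[MT]{MT} D. McDuff and S. Tolman, \emph{Topological properties of Hamiltonian circle actions}, arXiv:math/0404338.
\bibitem[Pa]{Pa} M. Pabiniak, \emph{Localization and specialization for Hamiltonian torus actions}, arXiv:1008.0900.
\bibitem[PS]{PS} M. Pabiniak and S. Sabatini, \emph{Canonical bases for the equivariant cohomology and K-theory rings of symplectic toric manifolds}, arXiv:1503.04730.
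\bibitem[ST]{ST} S. Sabatini and S. Tolman, \emph{New techniques for obtaining Schubert-type formulas for Hamiltonian manifolds}, arXiv:1004.4543.
\bibitem[To]{To} S. Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. 362 (2010), 3963--3996.
\bibitem[TW]{TW} S. Tolman and J. Weitsman, \emph{On the cohomology rings of Hamiltonian $T$-spaces}, arXiv:math/9812006.
\bibitem[Za]{Za} C. Zara, \emph{Morse interpolation for Hamiltonian GKM spaces}, J. Differential Geom. 75 (2007), 503--523.
\bibitem[Zo]{Zo} L. Zoller, \emph{On integral Chang--Skjelbred computations with disconnected isotropy groups}, arXiv:2407.03052.
\end{thebibliography}

\end{document}
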